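# Inference on the Utility Function in First-Price Auctions with Risk-Averse Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric estimation of the bidders' utility function in first-price auctions with independent private values and exogenous participation. Guerre, Perrigne, and Vuong (2009) proved that this function is identified and left its statistical theory open. We show that a two-step estimator recovers it at the parametric rate whenever the distribution function of valuations is log-concave. The estimator converges weakly to a Gaussian process and is semiparametrically efficient. When markups in the smaller auctions increase with the valuation, we give a necessary and sufficient condition for regular estimation at this rate. Without shape restrictions, we find the exact minimax rates for the fear-of-ruin function, the Arrow–Pratt coefficient and the density of valuations, and the minimax rate for utility up to a logarithm. Finally, we construct valid bootstrap uniform confidence bands.

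## 1 Introduction

Bidders' attitudes to risk decide which auction format raises more revenue and where the reserve price should be set (Maskin and Riley, 1984; Hu, Matthews, and Zou, 2010). Guerre, Perrigne, and Vuong (2009, GPV09 hereafter) showed that bids from first-price auctions of a single size cannot reveal the utility function $U$. They also showed that two sizes suffice when the distribution of valuations is the same in both. Their proof expresses the inverse of $\lambda=U/U'$ as an infinite series, in which each term is evaluated at a rank computed from the previous one. They suggested estimators but left their analysis open.

The difficulty is that every rank depends on estimated bid densities. Errors pass through an unbounded number of steps, the ranks approach the boundary of the support, and the equation for the next rank may have several solutions.

The closest earlier work is Zincenko (2018), who proposed sieve estimators of $U$ and of the density of valuations and proved uniform consistency at nonparametric rates. Kim (2015) solves the identifying equation by iterating a contraction. Other papers parametrize $U$ (Campo et al., 2011; Gimenes and Guerre, 2022), add data from ascending auctions (Lu and Perrigne, 2008), or test risk neutrality without estimating $U$ (Jun and Zincenko, 2022). To our knowledge, the optimal rate for $U$ has not been determined, and no limit distribution or confidence band for it is available.

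Our first result gives the minimax rates. Suppose that $\lambda$ and the quantile function of valuations have $s\ge2$ derivatives. With $n$ bids, the optimal uniform rate for $\lambda$ is $(\log n/n)^{s/(2s+1)}$. For the Arrow–Pratt coefficient and the density of valuations it is $(\log n/n)^{(s-1)/(2s+1)}$. The latter is the rate of Guerre, Perrigne, and Vuong (2000) for risk-neutral bidders, so an unknown utility function does not slow down estimation of the density.

Our second and main result is that $U$ itself can be estimated at the rate $n^{-1/2}$, although it is infinite-dimensional and is identified through densities. Log-concavity of the valuation distribution function is sufficient. We obtain a functional central limit theorem and show that the estimator is efficient. We also show that a single critical point of a markup function can rule out regular $\sqrt n$-consistent estimation. Our third result is the validity of bootstrap bands for $U$ and $\lambda$.

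The method comes from Ma, Marmer, and Shneyerov (2019, MMS hereafter), who derived the limit distribution of the two-step density estimator for risk-neutral bidders. They expand the second step in the errors of the pseudo valuations and compute how it averages those errors. They remove first-step bias by using the extra derivative of the bid distribution, and they justify bands by an intermediate Gaussian approximation (Chernozhukov, Chetverikov, and Kato, 2014). We apply all three devices to a second step that solves a functional equation. MMS mention risk aversion as a setting to which their density results might extend, but they do not consider estimation of utility.

We also draw on the quantile approach to auctions (Marmer and Shneyerov, 2012). Liu and Luo (2017) used the fact that integrated valuation quantiles are $\sqrt n$-estimable under risk neutrality. Recursions like that of GPV09 identify other models as well (D'Haultfœuille and Février, 2015; Torgovitsky, 2015).

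Section 2 describes the model and the estimator. Section 3 gives the minimax rates, Section 4 the limit distributions, and Section 5 the confidence bands. Section 6 concludes. All proofs are in the Appendix.

**Notation.** We write $\|g\|_I=\sup_I|g|$ and $L=\log n/n$. For a function of a rank $\alpha\in(0,1]$, $Dg(\alpha)=\alpha g'(\alpha)$.

## 2 Data-Generating Process (DGP) and the Estimator

In an auction of type $j\in\{1,2\}$, each bidder faces $m_j$ rivals, where $1\le m_1<m_2$. Valuations are i.i.d. with distribution function $F$, density $f$ and quantile function $v$, none of which depends on $j$. A winner with surplus $x$ receives $U(x)$, and a loser receives $U(0)=0$. The function $\lambda=U/U'$ is the *fear of ruin* of Aumann and Kurz (1977). Let $\ell=\lambda^{-1}$. The Arrow–Pratt coefficient is $A=-U''/U'=(\lambda'-1)/\lambda$.

The equilibrium bid quantile function $b_j$ is the unique solution of
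$$Db_j=m_j\lambda(v-b_j),\qquad b_j(0)=v(0)\tag{2.1}$$
(GPV09; Hu, Matthews, and Zou, 2010). Define the markup $x_j=v-b_j$, and put $y_j=Db_j/m_j=\lambda(x_j)$. The bid distributions determine $b_j$ and $y_j$. Since $v=b_j+\ell(y_j)$ for both $j$,
$$\ell(y_1(\alpha))-\ell(y_2(\alpha))=b_2(\alpha)-b_1(\alpha).\tag{2.2}$$
This is the identifying equation of GPV09.

Fix $I=[x_l,x_u]$ with $0<x_l<x_u$, and normalize $U(x_u)=1$. Then $\log U(x)=-\int_x^{x_u}dz/\lambda(z)$.

**Assumption 1 (DGP).** For an integer $s\ge2$ and a constant $M$:

(a) We observe independent samples of $n_j$ i.i.d. bids with quantile function $b_j$, $j=1,2$. With $n=n_1+n_2$, $n_j/n\to\pi_j\in(0,1)$.

(b) $v\in C^s[0,1]$, $v'\ge1/M$, and $|v^{(k)}|\le M$ for $1\le k\le s$.

(c) $\lambda\in C^s[0,\infty)$, $\lambda(0)=0$, $\lambda'\ge1/M$, and $|\lambda^{(k)}|\le M$ for $1\le k\le s$.

(d) $\max_\alpha x_1(\alpha)\ge x_u+1/M$.

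Let $\Theta$ be the set of structures $\theta=(\lambda,v)$ satisfying (b)–(d). The smoothness conditions are those of GPV09, with $s=R+1$. Part (d) places $I$ inside the range of surpluses that occur in equilibrium. Concavity of $U$ is equivalent to $\lambda'\ge1$. Our upper bounds do not use it, and our minimax lower bounds hold when it is imposed.

**Assumption 2 (Kernel).** $K\in C_c^\infty(0,1)$, $\int K=1$, and $\int z^kK(z)\,dz=0$ for $1\le k\le s$.

**Assumption 3 (Bandwidth).** $h=c_hL^\gamma$, where $c_h>0$ and $1/(2s+1)\le\gamma<1/4$.

In the first step, we smooth the empirical quantile function $\tilde b_j$ in the logarithm of the rank:
$$P_hg(\alpha)=\int_0^1K(z)g(\alpha e^{-hz})\,dz,\qquad \hat b_j=P_h\tilde b_j,\qquad \hat y_j=D\hat b_j/m_j .$$

In the second step, we solve the sample version of (2.2). Put $a=(L/h)^{1/3}$ and $\bar y=\max_{[a,1]}\hat y_1$. Near zero, we use the linear function that satisfies the equation at rank $a$:
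$$\hat\ell(y)=\hat c\,y\quad\text{for }0\le y\le\hat y_1(a),\qquad \hat c=\frac{\hat b_2(a)-\hat b_1(a)}{\hat y_1(a)-\hat y_2(a)}.\tag{2.3}$$
For $y\in(\hat y_1(a),\bar y]$, let $\hat\alpha(y)$ be the smallest $\alpha\ge a$ with $\hat y_1(\alpha)=y$, and set
$$\hat\ell(y)=\hat b_2(\hat\alpha(y))-\hat b_1(\hat\alpha(y))+\hat\ell\big(\hat y_2(\hat\alpha(y))\big).\tag{2.4}$$
This is the recursion of GPV09 with a stopping rule. It terminates if $0<\hat y_2<\hat y_1$ on $[a,1]$.

With pseudo valuations $\hat v=\hat b_2+\hat\ell(\hat y_2)$, the estimators are
$$\hat\lambda(x)=\inf\{y:\hat\ell(y)\ge x\},\qquad \hat U(x)=\exp\Big(-\int_x^{x_u}\frac{dz}{\hat\lambda(z)}\Big),$$
$$\hat A(x)=\frac{-h^{-1}\int K'(z)\hat\lambda(x+hz)\,dz-1}{\hat\lambda(x)},\qquad \hat f(z)=\frac1h\int_a^1K\Big(\frac{\hat v(\alpha)-z}{h}\Big)d\alpha .$$
If any of these is undefined, set it equal to one. On the sets where the estimators are used, the probability of this event tends to zero.

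## 3 Optimal Rates of Convergence

This section imposes no shape restriction, so $y_1$ need not be monotone. Fix $\beta\in(0,1/4]$ and let $J=v([\beta,1-\beta])$.

**Theorem 3.1 (Upper Bounds).** *Suppose Assumptions 1–3 hold with $\gamma=1/(2s+1)$. There is a constant $C$ such that, with probability tending to one uniformly over $\Theta$,*
$$\|\hat\lambda-\lambda\|_I+\|\hat U-U\|_I\le CL^{\frac{s}{2s+1}},\qquad \|\hat A-A\|_I+\|\hat f-f\|_J\le CL^{\frac{s-1}{2s+1}}.$$

**Theorem 3.2 (Lower Bounds).** *Suppose Assumption 1 holds with $M$ sufficiently large. There is $c>0$ such that, for all large $n$ and all estimators $\check\lambda,\check A,\check f,\check U$, each of the following events has probability at least $c$ under some $\theta\in\Theta$ with concave $U$:*
$$\|\check\lambda-\lambda\|_I\ge cL^{\frac{s}{2s+1}},\quad \|\check A-A\|_I\ge cL^{\frac{s-1}{2s+1}},\quad \|\check f-f\|_J\ge cL^{\frac{s-1}{2s+1}},\quad \|\check U-U\|_I\ge cn^{-\frac{s}{2s+1}}.$$
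*In the first three cases, $F$ can be taken log-concave.*

**Remark 3.1 (Accumulation of Errors).** The recursion takes $O(\log n)$ steps, but this costs nothing in the rate. The first-step error at rank $\alpha$ carries a factor $\sqrt\alpha$, and the ranks decrease geometrically.

**Remark 3.2 (Flat Markups).** The lower bound for $U$ uses a structure in which $x_2$ is constant on an interval. By (2.2), an error in $\ell$ at one point is then copied to a whole interval, and integration cannot average it out. The next section shows what happens when markups have no critical points.

## 4 Asymptotic Normality and Efficiency

**Assumption 4 (Markups).** $x_1'>0$ on $(0,1]$.

Under this assumption, the ranks visited by the population recursion are
$$\alpha_0(y)=y_1^{-1}(y),\qquad \alpha_{t+1}(y)=y_1^{-1}\big(y_2(\alpha_t(y))\big),\qquad y\in\mathcal Y=\lambda(I).$$

Let $e_j=\hat b_j-b_j$. If $\ell$ were known, $\hat b_j+\ell(\hat y_j)$ would be a pseudo valuation, with first-order error
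$$\zeta_j=e_j+\ell'(y_j)\,De_j/m_j .\tag{4.1}$$
Put $\zeta=\zeta_2-\zeta_1$. Lemma A.4 shows that, for some $T=O(\log n)$ and uniformly on $I$,
$$\hat\lambda(x)-\lambda(x)=-\lambda'(x)\sum_{t=0}^T\zeta\big(\alpha_t(\lambda(x))\big)+o_p(n^{-1/2}),\tag{4.2}$$
$$\log\hat U(x)-\log U(x)=-\sum_{t=0}^T\int_{\lambda(x)}^{\lambda(x_u)}\zeta(\alpha_t(y))\frac{dy}{y^2}+o_p(n^{-1/2}).\tag{4.3}$$

The right-hand side of (4.3) is a weighted average of pseudo-valuation errors, as is the leading term in MMS. There the average runs over observations and forms a V-statistic, which is then projected. Here it runs over ranks, and the projection becomes an integration by parts. That step needs the following condition.

**Condition N.** $x_2'(\alpha_t(y))\ne0$ for all $t\ge0$ and $y\in\mathcal Y$.

If $F$ is log-concave, then Assumption 4 and Condition N both hold (Lemma A.1). This covers every log-concave density (Bagnoli and Bergstrom, 2005).

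Under Condition N, define
$$\kappa_t(y)=\frac{d}{dy}\log\alpha_t(y),\qquad w_{jt}(y)=\frac{\ell'(y_j(\alpha_t(y)))}{m_jy^2\kappa_t(y)},$$
$$\mathcal L_{jt}g(x)=\Big[w_{jt}(y)\,g(\alpha_t(y))\Big]_{y=\lambda(x)}^{\lambda(x_u)}+\int_{\lambda(x)}^{\lambda(x_u)}\big\{y^{-2}-w_{jt}'(y)\big\}g(\alpha_t(y))\,dy .$$
The $t$-th term of (4.3), with its sign, equals $\mathcal L_{1t}e_1-\mathcal L_{2t}e_2$. This expression contains no derivative of $e_j$.

Let $\xi_{ji}$ be the population rank of the $i$-th bid of type $j$, which is uniform on $(0,1)$. Put
$$\psi_j(u;x)=\sum_{t\ge0}\mathcal L_{jt}\big[\alpha\mapsto b_j'(\alpha)(\alpha-1\{u\le\alpha\})\big](x).$$

**Theorem 4.1 (Asymptotic Normality).** *Suppose Assumptions 1–4 and Condition N hold. Then, uniformly in $x\in I$,*
$$\log\hat U(x)-\log U(x)=\frac1{n_1}\sum_i\psi_1(\xi_{1i};x)-\frac1{n_2}\sum_i\psi_2(\xi_{2i};x)+o_p(n^{-1/2}).$$
*Moreover, $\sqrt n(\log\hat U-\log U)$ converges weakly in $\ell^\infty(I)$ to a centered Gaussian process $\mathbb Z$ with continuous paths and covariance*
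$$\sum_{j=1}^2\frac1{\pi_j}\int_0^1\psi_j(u;x)\psi_j(u;x')\,du .$$
*The variance is positive for every $x<x_u$.*

**Remark 4.1 (No Undersmoothing).** The theorem allows the bandwidth of Theorem 3.1. The function $b_j$ has one more derivative than $v$, so the bias of $\hat b_j$ is $O(h^{s+1})=o(n^{-1/2})$. Thus $\hat\lambda$ has the plug-in property of Bickel and Ritov (2003).

In the next theorem, regularity refers to the smooth one-parameter submodels through $\theta$ that are constructed in its proof. They satisfy Assumptions 1 and 4, possibly with a larger $M$.

**Theorem 4.2 (Efficiency and Necessity).** *Suppose Assumptions 1–4 hold.*

*(a) If Condition N holds, then $\hat U(x)$ is regular and attains the semiparametric efficiency bound for every $x\in I$.*

*(b) If Condition N fails, then no regular $\sqrt n$-consistent estimator of $U(x_l)$ exists.*

The fear of ruin converges more slowly, and its limit theory does not need Condition N.

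**Theorem 4.3 (Fear of Ruin).** *Suppose Assumptions 1–4 hold with $\gamma>1/(2s+1)$. For each $x\in I$, $\sqrt{nh}(\hat\lambda(x)-\lambda(x))\to_d\mathrm N(0,\mathrm V(x))$, where*
$$\mathrm V(x)=\lambda'(x)^2\int K^2\;\sum_{t\ge0}\sum_{j=1}^2\frac{\{y_j(\alpha)\,\ell'(y_j(\alpha))\}^2}{\pi_j\,\alpha}\bigg|_{\alpha=\alpha_t(\lambda(x))}.$$

## 5 Uniform Confidence Bands

The variances above involve the whole sequence of ranks, but the bootstrap avoids estimating them. Resample the bids with replacement within each auction type, and recompute the estimators with the same $h$. Call the results $\hat U^*$ and $\hat\lambda^*$. For $p\in(0,1)$, let $q_U^*$ and $q_\lambda^*$ be the conditional $(1-p)$-quantiles of $\|\log\hat U^*-\log\hat U\|_I$ and $\|\hat\lambda^*-\hat\lambda\|_I$.

**Theorem 5.1 (Validity of Bootstrap Bands).** *Suppose Assumptions 1–4 hold.*

*(a) Under Condition N, $\mathrm P\big[\hat Ue^{-q_U^*}\le U\le\hat Ue^{q_U^*}\text{ on }I\big]\to1-p$, and $q_U^*=O_p(n^{-1/2})$.*

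*(b) If $\gamma>1/(2s+1)$, then $\mathrm P\big[|\hat\lambda-\lambda|\le q_\lambda^*\text{ on }I\big]\to1-p$.*

**Remark 5.1 (Specification Tests).** A parametric family, such as constant relative or absolute risk aversion, can be rejected when none of its members lies in the band for $U$. This test has asymptotic level at most $p$.

## 6 Conclusion

In the model of GPV09, with a log-concave valuation distribution, the utility function can be estimated efficiently at the parametric rate. The fear of ruin, the Arrow–Pratt coefficient and the density of valuations have one-dimensional nonparametric rates, which we have determined exactly.

Some questions remain. Over the unrestricted class, our bounds for $U$ differ by a logarithmic factor. We have not treated covariates, unobserved heterogeneity or selective entry. With more than two auction sizes, the estimator applies to any pair, but we do not derive the efficient combination.

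## Appendix: Proofs for Sections 3–5

The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. Through the proof of Theorem 3.1 they are uniform over $\Theta$. From Lemma A.4 on they may depend on $\theta$. Inequalities involving $n$ are asserted for large $n$.

Put $r=(L/h)^{1/2}=a^{3/2}$. Assumption 3 implies
$$h^s\le Cr,\qquad a/h\to0,\qquad ah\ge L,\qquad r^2/h+a^2+hr=O(n^{-1/2-c}).\tag{A.1}$$

**Lemma A.1.** *For $\theta\in\Theta$ and $\alpha\in(0,1]$:*

*(a) $y_2\ge c\alpha$, $y_1-y_2\ge c\alpha$, and $|D^ky_j|\le C\alpha$ for $0\le k\le s$.*

*(b) $b_j'$ is Lipschitz, and $\sigma_j=D\log y_j$ satisfies $|\sigma_j-1|+|D\sigma_j|\le C\alpha$.*

*(c) If $F$ is log-concave, then $x_j'>0$ for $j=1,2$.*

**Proof.** A bounded solution of $Dw+pw=g$, with $c\le p\le C$, is given by
$$w(\alpha)=\int_0^\alpha\exp\Big(-\int_u^\alpha p(z)\frac{dz}z\Big)g(u)\frac{du}u .\tag{A.2}$$
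Hence $g=O(\alpha)$ implies $w=O(\alpha)$, and $g\ge c\alpha$ implies $w\ge c\alpha$. By (2.1),
$$Dx_j+m_j\lambda(x_j)=\alpha v'.\tag{A.3}$$

(a) Taking $p=m_j\lambda(x_j)/x_j$ gives $c\alpha\le x_j\le C\alpha$. Applying $D$ repeatedly to (A.3) gives $D^kx_j=O(\alpha)$ for $k\le s$. The same then holds for $y_j=\lambda(x_j)$. The gap $w=x_1-x_2$ solves $Dw+pw=(m_2-m_1)y_2$, where $p/m_1$ is a difference quotient of $\lambda$. So $w\ge c\alpha$.

(b) Drop $j$, and put $u=x/\alpha$ and $q=y/\alpha$. Then $Du=v'-u-mq$ and $q=\lambda'(0)u+O(\alpha)$. With $u_0=v'(0)/(1+m\lambda'(0))$,
$$D(u-u_0)+(1+m\lambda'(0))(u-u_0)=O(\alpha).$$
So $u-u_0$ and $Du$ are $O(\alpha)$. It follows in turn that each of
$$Dq=\lambda'(x)(u+Du)-q,\qquad D^2u=\alpha v''-Du-mDq,$$
$$D^2q=\lambda''(x)\,Dx\,(u+Du)+\lambda'(x)(Du+D^2u)-Dq$$
is $O(\alpha)$. Now use $b'=mq$, $\sigma=1+Dq/q$ and $q\ge c$.

(c) Since $\alpha v'(\alpha)=(F/f)(v(\alpha))$, log-concavity means that $D(\alpha v')\ge0$. This function is positive near zero. By (A.3), $w=Dx_j$ solves $Dw+m_j\lambda'(x_j)w=D(\alpha v')$. Apply (A.2). ∎

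Write $\tilde b_j(\alpha)=b_j(\alpha+\epsilon_j(\alpha))$, where $\alpha+\epsilon_j(\alpha)$ is the empirical quantile function of the ranks and $\epsilon_j(0)=0$. With probability tending to one,
$$|\epsilon_j(\alpha)-\epsilon_j(\alpha')|\le C\big\{(L|\alpha-\alpha'|)^{1/2}+L\big\}\quad\text{for all }\alpha,\alpha'\in[0,1].\tag{A.4}$$
Indeed, for uniform order statistics, $\xi_{(k)}-\xi_{(l)}$ is distributed as $\xi_{(k-l)}$. Bernstein's inequality for the binomial distribution and a union bound over $(k,l)$ give (A.4). Its probability does not depend on $\theta$.

Lemmas A.2–A.4 are deterministic consequences of (A.4).

**Lemma A.2.** *Under (A.4), for $\alpha\in[a,1]$:*

*(a) $|D^k\{e_j-P_h(b_j'\epsilon_j)\}|\le C(\alpha h^{s+1}+L)h^{-k}$ for $k=0,1,2$.*

*(b) $|e_j|+|De_j|+h|D^2e_j|\le Cr\sqrt\alpha$, and $|e_j-b_j'\epsilon_j|\le Chr$.*

**Proof.** For bounded $g$,
$$D^kP_hg(\alpha)=h^{-k}\int K^{(k)}(z)g(\alpha e^{-hz})\,dz.$$
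For smooth $g$, $D$ commutes with $P_h$. By Lemma A.1(a), $D^{s+1}b_j=O(\alpha)$. A Taylor expansion in $\log\alpha$ therefore gives $D^k(P_hb_j-b_j)=O(\alpha h^{s+1-k})$. Since $b_j'$ is Lipschitz, $\tilde b_j-b_j-b_j'\epsilon_j=O(L)$. This proves (a).

By (A.4) and $ah\ge L$, the oscillation of $b_j'\epsilon_j$ on $[\alpha e^{-h},\alpha]$ is at most $C(\alpha hL)^{1/2}=Chr\sqrt\alpha$. Also $|\epsilon_j(\alpha)|\le C(\alpha L)^{1/2}$. Part (b) follows from these bounds, part (a), (A.1), and $\int K'=\int K''=0$. ∎

Put $\delta=\hat\ell-\ell$ and
$$\omega=\{\hat b_2+\ell(\hat y_2)\}-\{\hat b_1+\ell(\hat y_1)\}.$$
By (2.2) and Lemma A.2, on $[a,1]$,
$$|\omega|+h|D\omega|\le Cr\sqrt\alpha,\qquad|\omega-\zeta|\le Cr^2.\tag{A.5}$$

**Lemma A.3.** *Under (A.4), $c\alpha\le\hat y_2\le\rho\hat y_1\le C\alpha$ on $[a,1]$. Moreover, $|\delta'|\le Ca$ on $[0,\hat y_1(a))$, and $|\delta(y)|\le Cr\sqrt y$ on $[0,\bar y]$.*

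**Proof.** On $[a,1]$ we have $|\hat y_j-y_j|\le Cr\sqrt\alpha\le Ca\alpha$. So the first claim follows from Lemma A.1(a).

By (2.3),
$$(\hat c-\ell'(0))(\hat y_1-\hat y_2)(a)=\omega(a)+O(a^2)=O(a^2).$$
Hence $\hat c-\ell'(0)=O(a)$. On $[0,\hat y_1(a))$ this gives $|\delta'|\le Ca$ and $|\delta(y)|\le Cay\le Cr\sqrt y$. The last bound extends to the endpoint.

For larger $y$, put $\alpha=\hat\alpha(y)\le Cy$. Then (2.4) reads
$$\delta(\hat y_1(\alpha))=\delta(\hat y_2(\alpha))+\omega(\alpha).\tag{A.6}$$
Each iteration multiplies the argument by at most $\rho$. By (A.5), $|\delta(y)|\le Cr\sum_{t\ge0}(\rho^ty)^{1/2}$. ∎

**Proof of Theorem 3.1.** Work on the event (A.4). Here $r$ is of the same order as $h^s$.

Since $\bar y\ge\max y_1-Cr$, Lemma A.3 and Assumption 1(d) give $|\hat\lambda-\lambda|\le Cr$ on $[0,x_u+1/(2M)]$. As $\lambda\ge c$ on $I$, the bound for $\hat U$ follows.

Next,
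$$-h^{-1}\int K'(z)\hat\lambda(x+hz)\,dz=\int K(z)\lambda'(x+hz)\,dz+O(r/h)=\lambda'(x)+O(h^{s-1}).$$
This gives the bound for $\hat A$.

Finally, $|\hat v-v|\le Cr$ on $[a,1]$. For $z\in J$, only ranks in a set of length $O(h)$ contribute to $\hat f(z)$. Replacing $\hat v$ by $v$ therefore changes $\hat f(z)$ by $O(r/h)$. The result of the replacement is $\int K(w)f(z+hw)\,dw=f(z)+O(h^{s-1})$. ∎

**Proof of Theorem 3.2.** We perturb smooth structures with $\lambda(x)=2x$. Put $\mu_j=2m_j$, so that $v=(1+D/\mu_j)b_j$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi'(0)=1$. For a center $\alpha^\circ\in(0,1)$, a scale $h\to0$ and a small constant $\varepsilon$, let
$$\varphi(\alpha)=\varepsilon h^{s+1}\chi((\alpha-\alpha^\circ)/h).$$

Every perturbation below changes each $b_j$ only within $h$ of $\alpha^\circ$. It changes $b_j$ by $O(\varepsilon h^{s+1})$ and $b_j'$ by $O(\varepsilon h^s)$. The supports of the bids are thus unchanged. The bid densities are bounded away from zero and change by $O(\varepsilon h^s)$ on an interval of length $O(h)$. So the Kullback–Leibler divergence from the base structure is at most $Cn\varepsilon^2h^{2s+1}$.

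*Step 1: Perturbing utility.* Take a base with $x_1'>0$ on $[0,1]$, with $x_1(1)>x_u$, and with $x_1(\alpha^\circ)\ge\max x_2$. Put $b_1^\dagger=b_1+\varphi$, $b_2^\dagger=b_2$ and $y_1^\dagger=Db_1^\dagger/m_1$. Define
$$\delta_0=-(\varphi+D\varphi/\mu_1)\circ(y_1^\dagger)^{-1},\qquad \delta_1=\delta_0\circ y_2\circ(y_1^\dagger)^{-1},\qquad \ell^\dagger(y)=y/2+\delta_0(y)+\delta_1(y).$$
For the two bases used below, $\delta_0$ and $\delta_1$ are constant near $y_1(1)$. We extend them as constants beyond that point.

The support of $\delta_0$ lies within $O(h)$ of $y^\circ=y_1(\alpha^\circ)$. Since $y_2\le\rho y_1^\dagger$ and $\max y_2\le y^\circ$, we have $\delta_1\circ y_2=0$. Substitution now gives
$$b_1^\dagger+\ell^\dagger(y_1^\dagger)=b_2+\ell^\dagger(y_2)=v+\delta_0\circ y_2=:v^\dagger .$$
Thus $b_1^\dagger$ and $b_2^\dagger$ solve (2.1) for $\lambda^\dagger=(\ell^\dagger)^{-1}$ and $v^\dagger$. The functions $\delta_0,\delta_1$ are bounded in $C^s$ and tend to zero in $C^1$. So this structure lies in $\Theta$ for large $M$, and $(\lambda^\dagger)'\ge1$.

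*Step 2: Bounds for $\lambda$ and $A$.* Take $v(\alpha)=\kappa\alpha$, so that $x_j=\kappa\alpha/(1+\mu_j)$. Choose $\kappa$ with $x_2(1)<x_u<x_1(1)$. Choose at least $c/h$ centers, spaced a large multiple of $h$ apart, with $x_1(\alpha^\circ)$ in a fixed compact subinterval of $(\max\{x_l,x_2(1)\},x_u)$.

Then $\delta_1=0$ and $v^\dagger=v$. Also $\lambda^\dagger(x)-2x=-2\delta_0(\lambda^\dagger(x))$. These differences have disjoint supports of length $O(h)$ in $I$, and their suprema are of exact order $\varepsilon h^s$. By the mean value theorem, their derivatives have suprema at least $c\varepsilon h^{s-1}$. The hypotheses, including the base, are therefore separated by $c\varepsilon h^s$ in $\lambda$ and by $c\varepsilon h^{s-1}$ in $A$.

Take $h=L^{1/(2s+1)}$. For small $\varepsilon$, the divergences are below one tenth of the logarithm of the number of hypotheses. Theorem 2.5 of Tsybakov (2009) gives both bounds.

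*Step 3: Bound for $f$.* Keep this base and $\lambda$, take centers in $[1/3,2/3]$, and put
$$v^\dagger=v+h(1+D/\mu_1)(1+D/\mu_2)\varphi .$$
Then $b_1^\dagger=b_1+h(1+D/\mu_2)\varphi$ and $b_2^\dagger=b_2+h(1+D/\mu_1)\varphi$. The set $J$ is unchanged. For small $\varepsilon$, the structure is in $\Theta$ and $D(\alpha(v^\dagger)')\ge0$, so log-concavity is preserved. Since $f^\dagger\circ v^\dagger=1/(v^\dagger)'$, the densities are separated by $c\varepsilon h^{s-1}$. Conclude as in Step 2.

*Step 4: Bound for $U$.* Let $x_2$ be smooth and nondecreasing, linear with positive slope through the origin near zero, and equal to a constant $x^*$ on $[1/2,1]$. Set $b_2(\alpha)=\mu_2\int_0^\alpha x_2(u)\,du/u$ and $v=b_2+x_2$. Then $v$ is smooth and $v'>0$. By (A.2) and (A.3),
$$x_1(\alpha)=x_2(\alpha)+(\mu_2-\mu_1)\int_0^1z^{\mu_1-1}x_2(\alpha z)\,dz,$$
so $x_1'>0$. Rescale so that $x_1(1/2)<x_u<x_1(1)$. Apply Step 1 at the center $\alpha^\circ<1/2$ defined by $x_1(\alpha^\circ)=x^*$.

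We have $(y_1^\dagger)^{-1}(y^\circ)=\alpha^\circ+O(h^s)$. Hence
$$\delta^*:=\delta_0(y^\circ)=-\varepsilon h^s\alpha^\circ\mu_1^{-1}(1+o(1)).$$
For $y\ge y_1(1/2)$ we have $\ell^\dagger(y)=y/2+\delta^*$. So at any fixed $x\in(\max\{x_l,x_1(1/2)\},x_u)$,
$$U^\dagger(x)=\Big(\frac{x-\delta^*}{x_u-\delta^*}\Big)^{1/2},\qquad U(x)=\Big(\frac{x}{x_u}\Big)^{1/2}.$$
These differ by at least $c\varepsilon h^s$. With $h=n^{-1/(2s+1)}$, the divergence is bounded. The two-point bound (Tsybakov, 2009, Theorem 2.2) completes the proof. ∎

**Lemma A.4.** *Suppose Assumption 4 holds.*

*(a) On $\mathcal Y$, $\alpha_{t+1}\le\rho\alpha_t$ and $|\kappa_t|\le C$. Under Condition N, $|w_{jt}|+|w_{jt}'|\le C$, so that*
$$\|\mathcal L_{jt}g\|_I\le C\sup_{\alpha_t(\mathcal Y)}|g|,\qquad\alpha_t(\mathcal Y)\subset(0,\rho^t].\tag{A.7}$$

*(b) There is a nonrandom $T\to\infty$, with $T=O(\log n)$ and $\alpha_T\ge a$ on $\mathcal Y$, such that under (A.4) the remainders in (4.2) and (4.3) are $O(n^{-1/2-c})$.*

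**Proof.** (a) We have $y_1(\alpha_t)-y_1(\alpha_{t+1})=(y_1-y_2)(\alpha_t)\ge c\alpha_t$ and $y_1'\le C$. So $\alpha_{t+1}\le\rho\alpha_t$.

Assumption 4 and Lemma A.1(b) give $\sigma_1\ge c$. Differentiating the recursion gives
$$\kappa_t(y)=\frac1{y\,\sigma_1(\alpha_t)}\prod_{k<t}\frac{\sigma_2(\alpha_k)}{\sigma_1(\alpha_k)} .$$
Each factor in the product is $1+O(\alpha_k)$, and $\sum_k\alpha_k\le C$. Hence $|\kappa_t|\le C$.

Under Condition N, $|\sigma_2|\ge c$ on $\bigcup_t\alpha_t(\mathcal Y)$. Indeed, $\sigma_2\to1$ at zero, and only finitely many of these compact sets leave any neighborhood of zero. Hence $|\kappa_t|\ge c$ and
$$|(\log|\kappa_t|)'|\le C+C\sum_{k\le t}\alpha_k|\kappa_k|\le C.$$
The bounds on $w_{jt}$ and (A.7) follow.

(b) We first bound the slope of $\delta$. By Lemma A.2, $\hat\sigma_j=D\log\hat y_j$ satisfies
$$|\hat\sigma_j-\sigma_j|\le Cr/(h\sqrt\alpha)\le Ca/h\to0\quad\text{on }[a,1].$$
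So $\hat\sigma_1\ge c$ and $\hat y_1$ is increasing. Hence (A.6) holds for all $\alpha\in[a,1]$, with the case $\alpha=a$ following from (2.3). In particular, $\delta$ is continuous.

Let $N(y)=y\limsup_{y'\to y}|\delta(y')-\delta(y)|/|y'-y|$. By (A.5) and (A.6),
$$N(\hat y_1(\alpha))\le\Big(1+C\alpha+\frac{Cr}{h\sqrt\alpha}\Big)N(\hat y_2(\alpha))+\frac{Cr\sqrt\alpha}h .$$
Along the recursion, the arguments decrease geometrically, and the ranks are comparable to them and are at least $a$. The sum of the terms $\alpha+r/(h\sqrt\alpha)$ is therefore at most $C(1+a/h)$. So all products of the factors in parentheses are bounded. On the linear piece, $N(y)\le Cay\le Cr\sqrt y$. Hence
$$N(y)\le Cr\sqrt y/h\quad\text{on }(0,\bar y].\tag{A.8}$$

Now replace $\hat y_j$ by $y_j$ in (A.6). By (A.8), the error is at most $Cr\sqrt\alpha\cdot r/(h\sqrt\alpha)$. With (A.5), for $a\le\alpha\le\alpha_0(\lambda(x_u))$,
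$$\delta(y_1(\alpha))-\delta(y_2(\alpha))=\zeta(\alpha)+O(r^2/h).$$

Let $T$ be the largest $t$ with $\min_{\mathcal Y}\alpha_t\ge a$. Then $T\to\infty$ and $T=O(\log n)$. Since $|\kappa_{T+1}|\le C$, we have $\alpha_{T+1}\le Ca$ on $\mathcal Y$. Summing over $t\le T$, and bounding the last value of $\delta$ by Lemma A.3, gives
$$\delta(y)=\sum_{t=0}^T\zeta(\alpha_t(y))+O(Tr^2/h+a^2),\qquad y\in\mathcal Y.$$

By continuity, $\ell(\hat\lambda(x))+\delta(\hat\lambda(x))=x$ on $I$. Using $|\hat\lambda-\lambda|\le Cr$ and (A.8), we obtain
$$\hat\lambda(x)-\lambda(x)=-\lambda'(x)\delta(\lambda(x))+O(r^2/h),$$
$$\log\hat U(x)-\log U(x)=-\int_{\lambda(x)}^{\lambda(x_u)}\delta(y)\frac{dy}{y^2}+O(r^2/h).\tag{A.9}$$
The claim follows from (A.1). ∎

Let $\bar\epsilon_j(\alpha)=\alpha-n_j^{-1}\sum_i1\{\xi_{ji}\le\alpha\}$. We use two classical results (Shorack and Wellner, 1986, Chapters 12 and 15). The Bahadur–Kiefer representation gives $\|\epsilon_j-\bar\epsilon_j\|_{[0,1]}=O_p(L^{3/4})$. The Komlós–Major–Tusnády coupling gives independent Brownian bridges $\mathbb B_j$, depending on $n$, with $\|\bar\epsilon_j-n_j^{-1/2}\mathbb B_j\|_{[0,1]}=O_p(L)$.

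**Proof of Theorem 4.1.** Since $De_j(\alpha_t(y))=\kappa_t(y)^{-1}\frac d{dy}e_j(\alpha_t(y))$, integration by parts turns the sum in (4.3) into $\sum_{t\le T}(\mathcal L_{1t}e_1-\mathcal L_{2t}e_2)$. By Lemma A.2(b) and (A.7), replacing $e_j$ by $b_j'\epsilon_j$ costs $O(Thr)$. Thus, under (A.4),
$$\log\hat U-\log U=\sum_{t\le T}\{\mathcal L_{1t}(b_1'\epsilon_1)-\mathcal L_{2t}(b_2'\epsilon_2)\}+O(n^{-1/2-c}).\tag{A.10}$$
Replacing $\epsilon_j$ by $\bar\epsilon_j$ costs $O_p(TL^{3/4})=o_p(n^{-1/2})$.

Doob's inequality for the martingale $\bar\epsilon_j(\alpha)/(1-\alpha)$ gives $\mathrm E\sup_{\alpha\le u}|\bar\epsilon_j|\le C(u/n)^{1/2}$ for $u\le1/2$. By (A.7), for all large $k$,
$$\sqrt n\,\mathrm E\sum_{t>k}\|\mathcal L_{jt}(b_j'\bar\epsilon_j)\|_I\le C\rho^{k/2}.\tag{A.11}$$
So the sum may be extended to all $t$, which gives the linear representation. The series for $\psi_j$ converges in $L^2(0,1)$, since its $t$-th term is bounded by $C(\rho^t+1\{u\le\rho^t\})$.

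For each fixed $k$, the sum over $t\le k$ converges weakly by Donsker's theorem and continuity of $\mathcal L_{jt}$. The bound (A.11) and its analogue for Brownian bridges let us send $k\to\infty$. The limit is
$$\mathbb Z=\sum_{t\ge0}\big\{\pi_1^{-1/2}\mathcal L_{1t}(b_1'\mathbb B_1)-\pi_2^{-1/2}\mathcal L_{2t}(b_2'\mathbb B_2)\big\},$$
which has continuous paths and the stated covariance.

For $x<x_u$, the function $\psi_1(\cdot\,;x)$ jumps at $u=\alpha_0(\lambda(x_u))$. The jump comes from the boundary term with $t=0$, because all ranks with $t\ge1$ are strictly smaller. So the variance is positive. ∎

**Proof of Theorem 4.2.** We first construct the submodels. Take $\varphi_1,\varphi_2\in C_c^\infty(0,1)$, and put $b_{j\tau}=b_j+\tau\varphi_j$ and $y_{j\tau}=Db_{j\tau}/m_j$. For small $|\tau|$, $y_{1\tau}$ is increasing and $0<y_{2\tau}\le\rho y_{1\tau}$ on $(0,1]$. Define the ranks $\alpha_{t\tau}$ from these functions, and put
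$$\omega_\tau=\{b_{2\tau}+\ell(y_{2\tau})\}-\{b_{1\tau}+\ell(y_{1\tau})\},\qquad\delta_\tau=\sum_{t\ge0}\omega_\tau\circ\alpha_{t\tau}\quad\text{on }[0,y_1(1)].$$

The function $\omega_\tau$ vanishes near zero, so the sum has a bounded number of nonzero terms. Hence $\delta_\tau$ vanishes near zero, is bounded in $C^s$, and is $O(\tau)$ in $C^1$. Extend it to $[0,\infty)$ with these properties. By construction, $\ell_\tau=\ell+\delta_\tau$ solves (2.2) for the perturbed bids. Together with $v_\tau=b_{2\tau}+\ell_\tau(y_{2\tau})$, it defines a structure that satisfies Assumptions 1 and 4 with a larger $M$ and generates these bids.

The supports of the bids do not depend on $\tau$, and the densities are continuously differentiable in $\tau$. As a function of the rank, the score in sample $j$ is $S_j=-(\varphi_j/b_j')'$. These scores form a dense linear subspace of the mean-zero functions in $L^2(0,1)$.

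We have $\delta_\tau/\tau\to\sum_t\zeta\circ\alpha_t$ uniformly on $\mathcal Y$, where $\zeta$ is computed from (4.1) with $\varphi_j$ in place of $e_j$. As in (A.9),
$$\frac d{d\tau}\log U_\tau(x)\Big|_{\tau=0}=-\sum_{t\ge0}\int_{\lambda(x)}^{\lambda(x_u)}\zeta(\alpha_t(y))\frac{dy}{y^2}.\tag{A.12}$$

(a) Note that $\varphi_j(\alpha)=\int_0^1b_j'(\alpha)(\alpha-1\{u\le\alpha\})S_j(u)\,du$. Under Condition N, integration by parts and Fubini's theorem show that (A.12) equals
$$\int_0^1\psi_1(u;x)S_1(u)\,du-\int_0^1\psi_2(u;x)S_2(u)\,du.$$
So the influence function in Theorem 4.1 is a gradient. It lies in the closure of the set of scores, and is therefore the canonical gradient. Regularity and efficiency follow from Le Cam's third lemma and the convolution theorem (van der Vaart, 1998, Section 25.3).

(b) Suppose $x_2'(\alpha_t(y^*))=0$ for some $t$ and $y^*\in\mathcal Y$. Then the $C^2$ function $\alpha_{t+1}$ has a critical point at $y^*$. Let $\nu$ be the sum over $k\ge0$ of the images of the measure $y^{-2}dy$ on $\mathcal Y$ under $\alpha_k$. It is finite on compact subsets of $(0,1)$. With $\alpha^\circ=\alpha_{t+1}(y^*)$, for small $u$,
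$$\nu([\alpha^\circ-u,\alpha^\circ+u])\ge c\sqrt u .\tag{A.13}$$

Take $\varphi_2=0$, and let $\varphi_1$ be supported in a small open interval $B$ around $\alpha^\circ$. At $x=x_l$, the derivative (A.12) equals $\int(\varphi_1+g\varphi_1')\,d\nu$. Here $g(\alpha)=\alpha\ell'(y_1(\alpha))/m_1$ is bounded away from zero on $B$. Both $\|S_1\|_{L^2}$ and $|\int\varphi_1d\nu|$ are at most $C\|\varphi_1'\|_{L^2}$.

Suppose the derivative were bounded by a multiple of $\|S_1\|_{L^2}$. Then $|\int\varphi_1'g\,d\nu|\le C\|\varphi_1'\|_{L^2}$ for all $\varphi_1\in C_c^\infty(B)$. By the Riesz representation theorem, $g\nu$ would have a square-integrable density on $B$. The Cauchy–Schwarz inequality would then make the left side of (A.13) $o(\sqrt u)$, a contradiction.

The Cramér–Rao bounds of the submodels are therefore unbounded. By the convolution theorem, the limit law of a regular estimator would have Gaussian convolution factors of arbitrarily large variance. No probability distribution has this property. ∎

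**Proof of Theorem 4.3.** Let $\Lambda_n(\epsilon)$ be the leading term of (4.2), with $e_j$ replaced by $P_h(b_j'\epsilon_j)$. The map $\Lambda_n$ is linear and nonrandom. With $\|\epsilon\|=\max_j\|\epsilon_j\|_{[0,1]}$, we have $\|\Lambda_n(\epsilon)\|_I\le CT\|\epsilon\|/h$. The Lipschitz constant of $\Lambda_n(\epsilon)$ on $I$ is at most $CT\|\epsilon\|/h^2$.

By Lemmas A.2(a) and A.4, under (A.4),
$$\hat\lambda-\lambda=\Lambda_n(\epsilon)+O\big(h^s+TL/h+n^{-1/2-c}\big).\tag{A.14}$$
Since $1/(2s+1)<\gamma<1/4$, this remainder and $TL^{3/4}/h$ are both $O(n^{-c}(nh)^{-1/2})$. The couplings therefore give
$$\|\sqrt{nh}(\hat\lambda-\lambda)-\Gamma_n\|_I=O_p(n^{-c}),\qquad\Gamma_n=\sqrt{nh}\,\Lambda_n\big(n_1^{-1/2}\mathbb B_1,\,n_2^{-1/2}\mathbb B_2\big).\tag{A.15}$$
The process $\Gamma_n$ is centered Gaussian.

To find its variance, write $\mathbb B_j(u)=\mathbb W_j(u)-u\mathbb W_j(1)$ with Brownian motions $\mathbb W_j$. In $L^2(\mathrm P)$, we have $P_h(b_j'\mathbb B_j)(\alpha)=O(\sqrt\alpha)$ and
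$$DP_h(b_j'\mathbb B_j)(\alpha)=\frac{b_j'(\alpha)}h\int_0^\alpha K\Big(\frac{\log(\alpha/u)}h\Big)d\mathbb W_j(u)+O(\sqrt\alpha).$$
The $O(\sqrt\alpha)$ terms contribute $O(\sqrt h)$ to $\Gamma_n$. The main term has variance $b_j'(\alpha)^2\alpha h^{-1}(1+O(h))\int K^2$.

For small $h$, the windows $[\alpha_te^{-h},\alpha_t]$ are disjoint, so the main terms are independent across $t$. Using $b_j'/m_j=y_j/\alpha$, we get $\operatorname{Var}\Gamma_n(x)\to\mathrm V(x)$ uniformly on $I$. The theorem follows from (A.15). ∎

**Proof of Theorem 5.1.** A bootstrap sample consists of the values of $\tilde b_j$ at new independent uniform variables. Let $\epsilon_j^\circ$ be the analogue of $\epsilon_j$ for those variables. It is independent of the data and has the law of $\epsilon_j$. As in Shorack and Wellner (1986, Chapter 23), the bootstrap quantile function is a composition, $b_j(\alpha+\epsilon_j^*(\alpha))$, where
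$$\epsilon_j^*(\alpha)=\epsilon_j^\circ(\alpha)+\epsilon_j\big(\alpha+\epsilon_j^\circ(\alpha)\big).$$

If $\epsilon_j$ and $\epsilon_j^\circ$ satisfy (A.4), then so does $\epsilon_j^*$, with a larger constant. Moreover, $\|\epsilon_j^*-\epsilon_j-\epsilon_j^\circ\|_{[0,1]}\le CL^{3/4}$. Thus (A.10) and (A.14) also apply to the bootstrap estimators. Subtracting the expansions of the original estimators leaves the same linear maps evaluated at $\epsilon^\circ$. The remainders are $O(n^{-1/2-c})$ in the case of $U$ and $O(n^{-c}(nh)^{-1/2})$ in the case of $\lambda$. These bounds hold with probability tending to one. By Markov's inequality, their conditional probability given the data also tends to one in probability.

(a) It follows that the conditional law of $\sqrt n\|\log\hat U^*-\log\hat U\|_I$ converges in probability to the law of $\|\mathbb Z\|_I$. By Theorem 4.1, this is also the limit law of $\sqrt n\|\log\hat U-\log U\|_I$.

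The norm of a nonzero centered Gaussian element of $C(I)$ has a continuous distribution function that is strictly increasing on $(0,\infty)$ (Davydov, Lifshits, and Smorodina, 1998, Theorem 11.1). So $\sqrt n\,q_U^*$ converges in probability to its $(1-p)$-quantile. This proves (a).

(b) Let $H_n$ be the distribution function of the maximum of $|\Gamma_n|$ over $n^2$ equally spaced points of $I$. By the Lipschitz bound on $\Lambda_n$, this maximum differs from $\|\Gamma_n\|_I$ by $O_p(n^{-1})$.

We use Nazarov's inequality (Chernozhukov, Chetverikov, and Kato, 2017, Lemma A.1). The maximum of $k\ge2$ centered, jointly Gaussian variables with variances bounded below falls in any interval of length $u$ with probability at most $Cu\sqrt{\log k}$. Since $\inf_I\mathrm V>0$,
$$\sup_z\{H_n(z+u)-H_n(z)\}\le Cu\sqrt{\log n}.$$

All approximation errors above are $O_p(n^{-c})$. Hence the distribution function of $\sqrt{nh}\|\hat\lambda-\lambda\|_I$ is within $o(1)$ of $H_n$ uniformly. Likewise, the conditional distribution function of $\sqrt{nh}\|\hat\lambda^*-\hat\lambda\|_I$ is within $o_p(1)$ of $H_n$.

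For any small $\eta>0$, $\sqrt{nh}\,q_\lambda^*$ therefore lies between the $(1-p-\eta)$- and $(1-p+\eta)$-quantiles of the continuous distribution $H_n$ with probability tending to one. The coverage probability is thus within $\eta+o(1)$ of $1-p$. Letting $\eta\to0$ proves (b). ∎
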